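\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pt}{\partial_t}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\step}[2]{\textsc{\underline{Step #1}: #2.}}
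\renewcommand{\phi}{\varphi}
\def\div{\mathop{\rm div}\nolimits}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Inhomogeneous Euler with arbitrary bounded density]{Inhomogeneous incompressible Euler with arbitrary bounded density in Onsager critical classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the local energy balance for weak solutions of the inhomogeneous incompressible Euler system whose density is only bounded and nonnegative. We bound the total variation of the Duchon--Robert distribution by the third order spatial structure function of the velocity. Hence the Onsager criterion $u\in L^3_tB^{1/3}_{3,c_0}$ for homogeneous fluids holds unchanged for every bounded density. We also prove that there is no dissipation when the velocity is bounded and has bounded deformation in space, a critical class which contains vortex sheets. In both results vacuum is allowed, the density and the pressure need not have any derivative, and no regularity in time is assumed. In particular, for two immiscible fluids with velocity in these classes, no irregularity of the interface can dissipate energy. The proofs replace commutator estimates with a relative energy argument on short time intervals. Finally, for bounded solutions we show that a dissipation measure does not charge hypersurfaces on which the velocity alone has traces.
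\end{abstract}

\maketitle

\section{Introduction}

An ideal incompressible fluid with density $\rho\geq 0$, velocity $u$ and pressure $p$, driven by a force $f$, obeys
\begin{equation}\label{E}\tag{E}
\left\{\begin{array}{l}
\pt(\rho u)+\div(\rho u\otimes u)+\nabla p=f\\
\pt\rho+\div(\rho u)=0\\
\div u=0
\end{array}\right.\qquad\text{in } Q:=\Omega\times(0,T).
\end{equation}
Here $d\geq2$ and $\Omega$ is an open subset of $\R^d$ or the torus $\T^d$. Our questions are local, so we prescribe neither initial nor boundary data, and function spaces may be understood locally in $Q$.

\subsection{A brief background}
The Duchon--Robert distribution $D[u]$ of a weak solution is defined by
\begin{equation}\label{eq:balance}
\pt\left(\rho\frac{\abs u^2}{2}\right)+\div\left(\left(\rho\frac{\abs u^2}{2}+p\right)u\right)=-D[u]+f\cdot u,
\end{equation}
and it vanishes for smooth solutions. For $\rho\equiv1$, Onsager \cite{O49} identified one third of a spatial derivative as the threshold for energy conservation. By \cite{Ey94,CET94,DR00,CCFS08}, the energy is conserved if $u\in L^3_tB^{1/3}_{3,c_0}$. This means that $u\in L^3_tB^{1/3}_{3,\infty}$ and, for a.e.\ $t$, the increments $\delta_hu(x,t):=u(x+h,t)-u(x,t)$ are $o(\abs h^{1/3})$ in $L^3_x$. The exponent cannot be lowered \cite{Is18,GKN}. Vortex sheets narrowly miss this condition, but they are conservative because of incompressibility. This was proved by Shvydkoy \cite{Shv09} for regular sheets, by De Rosa and Inversi \cite{DRI24} for $u\in L^\infty_{x,t}\cap L^1_tBV_x$ and, after \cite{DRIN}, by Inversi \cite{Inv25} for $u\in L^\infty_{x,t}\cap L^1_tBD_x$.

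For variable density, the criteria known to us need more than spatial regularity of $u$. Testing the momentum equation with a mollified velocity creates a commutator in time. Testing it with the quotient of the mollified momentum and density destroys the divergence-free condition and is singular at vacuum. Accordingly, Leslie and Shvydkoy \cite{LS16} exclude vacuum and assume Besov regularity of order $1/3$ for each of $\rho,u,p$. Feireisl, Gwiazda, \'Swierczewska-Gwiazda and Wiedemann \cite{FGSW17} assume space-time Besov regularity of $\rho$, $\rho u$ and $u$. Chen and Yu \cite{CY19} need either a Sobolev density or Besov regularity of $u$ in time. Nguyen, Nguyen and Tang \cite{NNT} reach $u\in L^3_tB^{1/3}_{3,c_0}$ and $p\in L^{3/2}_{x,t}$ for densities in $L^\infty_tC^{2/3}_x$, with further conditions near vacuum.

Closest to this paper is the work of Inversi and Violini \cite{IV24}. They consider $(\rho,u,p)\in L^\infty_{x,t}$, with $\rho\in L^1_tBV_x$ bounded away from zero, and prove
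\begin{equation}\label{eq:IV}
\abs{D[u]}\ll\abs{\nabla^s\rho_t}\otimes\dd t\quad\text{if }u\in L^1_tBV_x,\qquad
\abs{D[u]}\ll\left(\abs{\nabla^s\rho_t}+\abs{E^su_t}\right)\otimes\dd t\quad\text{if }u\in L^1_tBD_x.
\end{equation}
Here $E$ is the symmetric gradient and $s$ denotes singular parts. They also show that a dissipation measure does not charge hypersurfaces on which $\rho$, $u$ and $p$ have traces. Inversi \cite[Section 5]{Inv26} later showed that the dissipation vanishes in this bounded variation/deformation setting. His method rests on density-weighted mollification away from vacuum and on the blow-ups of the $BV$ density.

We show that, in both the Besov class and the $BD$ class, the regularity of the density plays no role.

\subsection{Main results}
We work under either of the two usual integrability assumptions which give a meaning to \eqref{eq:balance}.

\begin{definition}\label{d:weak}
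A triple $(\rho,u,p)$ is a weak solution with force $f$ if \eqref{E} holds in $\mathcal D'(Q)$, $0\leq\rho\in L^\infty_{x,t}$, and
\[
\text{either}\quad\mathrm{(a)}\ \ u\in L^3_{x,t},\ \ p,f\in L^{3/2}_{x,t},\qquad\text{or}\quad\mathrm{(b)}\ \ u\in L^\infty_{x,t},\ \ p,f\in L^1_{x,t}.
\]
\end{definition}

For an open set $O\Subset Q$ we put
\[
\Delta_3(u;O):=\limsup_{\R^d\ni h\to0}\frac1{\abs h}\int_O\abs{u(x+h,t)-u(x,t)}^3\dd x\dd t .
\]

\begin{theorem}\label{t:onsager}
Let $(\rho,u,p)$ be a weak solution to \eqref{E} and let $O\Subset Q$ be open. If $\Delta_3(u;O)<\infty$, then $D[u]$ is a finite measure on $O$ and
\begin{equation}\label{eq:main}
\abs{D[u]}(O)\leq C\norm{\rho}_{L^\infty(O)}\Delta_3(u;O),
\end{equation}
where $C$ depends only on $d$. In particular, $D[u]\equiv0$ whenever $u\in L^3_tB^{1/3}_{3,c_0}$.
\end{theorem}

Thus the assumptions of \cite{LS16,NNT} on the smoothness of the density and the pressure, and those on vacuum, are not needed for the energy balance in $(0,T)$. The exponent $1/3$ is optimal already for $\rho\equiv1$ and $d=3$ \cite{Is18,GKN}.

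Across a vortex sheet $\Delta_3(u;O)$ is positive, so \eqref{eq:main} does not give conservation there. Our second result covers this case.

\begin{theorem}\label{t:BD}
Let $(\rho,u,p)$ be a weak solution to \eqref{E} with $u\in L^\infty_{x,t}\cap L^1_tBD_x$ and $p,f\in L^1_{x,t}$. Then $D[u]\equiv0$.
\end{theorem}

This replaces both conclusions in \eqref{eq:IV} by $D[u]\equiv0$, for a pressure which is merely integrable. It removes from \cite{IV24,Inv26} the $BV$ regularity of the density and every restriction on vacuum. The hypotheses on $u,p,f$ are those of the homogeneous result \cite[Theorem 1.2]{Inv25}. Both theorems apply to two immiscible fluids, $\rho=\rho_1\one_A+\rho_2\one_{Q\setminus A}$, where $A$ is any measurable set and $\rho_2$ may be zero. We neither use nor prove that $\rho$ is a renormalized solution of the continuity equation.

The same principle holds on hypersurfaces: in \cite[Theorem 1.3]{IV24}, the traces of $\rho$ and $p$ can be dispensed with. Traces are defined in Section \ref{ss:traces}.

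\begin{theorem}\label{t:surface}
Let $(\rho,u,p)\in L^\infty_{x,t}$ be a weak solution to \eqref{E} with $f\in L^1_{x,t}$, and assume that $D[u]$ is a Radon measure. If $u$ has bilateral traces on a Lipschitz space-time hypersurface $\Sigma\subset Q$, then $\abs{D[u]}(\Sigma)=0$.
\end{theorem}

For rough densities, the integrability of the pressure cannot be read off from an elliptic equation. It is therefore useful that the global form of Theorem \ref{t:onsager} does not involve the pressure.

\begin{corollary}\label{c:global}
Let $\Omega=\T^d$, $0\leq\rho\in L^\infty_{x,t}$, $u\in L^3_tB^{1/3}_{3,c_0}$ and $f\in L^{3/2}_{x,t}$. Assume that the last two equations in \eqref{E} hold in $\mathcal D'(Q)$ and that the first holds against divergence-free test fields. Then
\[
\frac{\mathrm d}{\mathrm dt}\int_{\T^d}\rho\frac{\abs u^2}2\dd x=\int_{\T^d}f\cdot u\dd x\qquad\text{in }\mathcal D'((0,T)).
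\]
\end{corollary}

\begin{remark}
We describe the method and its sources. From each time slice of $u$ we start a smooth divergence-free field $w$, and we let it evolve forward and backward for a short time $\tau$ with a small acceleration $\beta$. The relative energy $\frac12\int\rho\abs{u-w}^2$ then changes at rate $-D[u]$, up to errors. Since it cannot become negative, the dissipation is at most of order $a^2/\tau+\tau\beta^2$, where $a$ is the initial distance (Proposition \ref{p:comparison}). The density is only a weight in this estimate. For a $C^\theta$ velocity cut at length $\ell$ one expects $a\sim\ell^\theta$, $\tau\sim\ell^{1-\theta}$ and $\beta\sim\ell^{2\theta-1}$, which gives Onsager's $\ell^{3\theta-1}$. To achieve this in $L^3$, we split $u$ into divergence-free eddies, discard those which turn over faster than $\tau$, and translate each of the others rigidly with the local velocity.

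Relative energy is the classical tool for weak--strong uniqueness \cite{Daf79}, and comparison with smooth flows over a turnover time appears in Isett's gluing \cite{Is18}. Discarding the fast eddies is a variant of the solenoidal Lipschitz truncation \cite{AF88,BDF12}, where it is customary to select the truncation level by averaging. In Theorem \ref{t:BD}, the use of blow-ups at $\abs{Eu}$-almost every point follows \cite{Inv25}, and the final pointwise optimization of free parameters is in the spirit of \cite{Ambr04,DRI24}.
\end{remark}

\subsection{Plan of the paper}
Section \ref{s:tools} contains the relative energy estimate, the decomposition into eddies, and the facts on $BD$ fields and traces that we need. The results above are proved in Section \ref{s:proofs}.

\section{Tools}\label{s:tools}

We fix a radial kernel $0\leq\eta\in C^\infty_c(B_1)$ on $\R^d$ with unit mass, and we set $\eta_\ell:=\ell^{-d}\eta(\cdot/\ell)$. Convolutions, $\nabla$ and $\div$ act on the space variable. We write $u_t:=u(\cdot,t)$ and work with Borel representatives.

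\subsection{Relative energy on short time intervals}
Fix a weak solution and $0\leq\phi\in C^\infty_c(Q)$. For a vector field $w$ on $\supp\phi$ set
\[
\norm w_\phi^2:=\int_Q\phi\rho\abs w^2,\qquad
\Lambda_\phi(w):=\int_Q\left[\rho\left(u\cdot w-\frac{\abs w^2}2\right)(\pt\phi+u\cdot\nabla\phi)+p\,w\cdot\nabla\phi+\phi f\cdot w\right].
\]
By \eqref{eq:balance} we have $\Lambda_\phi(u)=\langle D[u],\phi\rangle$. H\"older's inequality and dominated convergence give
\begin{equation}\label{eq:cont}
\Lambda_\phi(w_k)\to\Lambda_\phi(u)\quad\text{if $w_k\to u$ in $L^3(\supp\phi)$ and, in case (b), }\sup_k\norm{w_k}_{L^\infty(\supp\phi)}<\infty.
\end{equation}
Let $w$ be $C^1$ and divergence-free near $\supp\phi$. Test the momentum equation with $\phi w$, test the continuity equation with $\phi\abs w^2/2$, and subtract. The result is
\begin{equation}\label{eq:test}
\int_Q\phi\rho\,(u-w)\cdot\big(\pt w+(u\cdot\nabla)w\big)=-\Lambda_\phi(w).
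\end{equation}
In the next statement, $W(\cdot,t,s)$ should be thought of as a field started at time $t$ and evolved for a time $s$. It need not be regular in $t$.

\begin{proposition}\label{p:comparison}
Let $\tau>0$ and let $U$ be an open set containing $(x,t-\sigma)$ for all $(x,t)\in\supp\phi$ and $\abs\sigma\leq\tau$. Let $W:U\times[-\tau,\tau]\to\R^d$ be a Borel field which, for a.e.\ $t$, is $C^1$ in $(x,s)$ and divergence-free in $x$. Assume that $W,\nabla W,\partial_sW$ are bounded, and set
\[
w^\sigma(x,t):=W(x,t-\sigma,\sigma),\qquad\dot w^\sigma(x,t):=(\partial_sW)(x,t-\sigma,\sigma).
\]
Suppose that $\beta,\gamma\geq0$ satisfy, for all $\abs\sigma\leq\tau$,
\begin{equation}\label{eq:hyp}
\abs{\Lambda_\phi(w^\sigma)-\Lambda_\phi(u)}\leq\gamma,\qquad
\norm{\dot w^\sigma+(u\cdot\nabla)w^\sigma}_\phi\leq\beta+\frac1\tau\norm{u-w^\sigma}_\phi.
\end{equation}
Then
\begin{equation}\label{eq:comparison}
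\abs{\langle D[u],\phi\rangle}\leq\gamma+\frac2\tau\norm{u-w^0}_\phi^2+\frac\tau2\beta^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi(\sigma):=\frac12\norm{u-w^\sigma}_\phi^2$. We claim that $\Phi$ is Lipschitz and that, for a.e.\ $\sigma$,
\begin{equation}\label{eq:Phi}
\Phi'(\sigma)=-\Lambda_\phi(w^\sigma)-\int_Q\phi\rho\,(u-w^\sigma)\cdot\big(\dot w^\sigma+(u\cdot\nabla)w^\sigma\big).
\end{equation}
If $W$ is $C^1$ in all variables, then $\partial_\sigma w^\sigma=\dot w^\sigma-\pt w^\sigma$, and \eqref{eq:Phi} follows from \eqref{eq:test}. In general, mollify $W$ in $t$ and write \eqref{eq:Phi} in integrated form. For each $s$, the mollifications of $W,\nabla W,\partial_sW$ converge boundedly and locally in measure. Since $\rho\abs u^2,p,f\in L^1_\loc$, dominated convergence proves the claim.

By \eqref{eq:hyp}, \eqref{eq:Phi} and Young's inequality,
\[
\abs{\Phi'+\langle D[u],\phi\rangle}\leq\gamma+\beta\sqrt{2\Phi}+\frac{2\Phi}\tau\leq\gamma+\frac\tau2\beta^2+\frac{3\Phi}\tau.
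\]
Set $\delta:=\abs{\langle D[u],\phi\rangle}-\gamma-\tau\beta^2/2$. Let $\Psi(\sigma):=\Phi(\sigma)$ if $\langle D[u],\phi\rangle\geq0$, and $\Psi(\sigma):=\Phi(-\sigma)$ otherwise. Then $\Psi'\leq-\delta+3\Psi/\tau$ on $(0,\tau)$. Since $\rho\geq0$, we obtain
\[
0\leq e^{-3}\Psi(\tau)\leq\Phi(0)-\frac{1-e^{-3}}3\,\tau\delta.
\]
Hence $\delta\leq4\Phi(0)/\tau$, which is \eqref{eq:comparison}.
\end{proof}

\subsection{Decomposition into divergence-free eddies}
For $u\in L^1_\loc(\R^d;\R^d)$ define
\[
\osc(x,\ell):=\fint_{B_\ell(x)}\fint_{B_\ell(x)}\abs{u(y)-u(y')}\dd y\dd y'.
\]
Directly from the definition,
\begin{equation}\label{eq:osc}
\osc(x,\ell)\leq(m/\ell)^{2d}\osc(x',m)\qquad\text{whenever }B_\ell(x)\subset B_m(x').
\end{equation}
Let $u^{(\ell)}:=\eta_\ell*\eta_\ell*u$ and $\zeta_\ell(x):=\eta_\ell(x)\,x/\ell$. We introduce the antisymmetric matrices
\[
(A_\ell)_{ik}:=2\left(\zeta_\ell^k*u_i-\zeta_\ell^i*u_k\right).
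\]
The following is a local form of Calder\'on's reproducing formula.

\begin{lemma}\label{l:eddies}
We have $\abs{A_\ell(y)}\leq C\osc(y,\ell)$, with $C=C(d)$. For all $y,a\in\R^d$, the field $x\mapsto A_\ell(y)\nabla\eta_\ell(x-a)$ is divergence-free. If $\div u=0$ in $B_{2r}(x)$ and $0<\e<r$, then
\begin{equation}\label{eq:repr}
u^{(\e)}(x)=u^{(r)}(x)+\int_\e^r\int_{\R^d}A_\ell(y)\nabla\eta_\ell(x-y)\dd y\dd\ell.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because $\zeta_\ell$ has zero mean, and the second because $A_\ell(y)$ is antisymmetric. Since $\partial_\ell\eta_\ell=-\div\zeta_\ell$, for $\ell<r$ we have $\sum_k\partial_k(A_\ell)_{ik}=-2(\partial_\ell\eta_\ell)*u_i$ in $B_r(x)$. So the inner integral in \eqref{eq:repr} equals $-2\,\eta_\ell*(\partial_\ell\eta_\ell)*u(x)=-\partial_\ell u^{(\ell)}(x)$.
\end{proof}

\subsection{Time-dependent fields of bounded deformation}\label{ss:BD}
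A field $v\in L^1(\Omega;\R^d)$ belongs to $BD(\Omega)$ if $Ev:=\frac12(\nabla v+\nabla v^T)$ is a finite measure. We call $x$ a Lebesgue point if $v(x+r\,\cdot)$ converges in $L^1_\loc$ to a constant as $r\to0$. We call $x$ a jump point, and write $x\in\JJ_v$, if the limit exists and equals $v^\pm$ on $\{\pm y\cdot\nu>0\}$, for a unit vector $\nu$ and two values $v^+\neq v^-$. We recall the following results of Ambrosio, Coscia and Dal Maso \cite[Sections 3--4 and Theorem 6.1]{ACD97}.

\begin{theorem}\label{t:ACD}
Let $v\in BD(\Omega)$. The set $\JJ_v$ is countably $\HH^{d-1}$-rectifiable, $\nu$ is normal to it $\HH^{d-1}$-a.e., and
\[
Ev\llcorner\JJ_v=\tfrac12\left[(v^+-v^-)\otimes\nu+\nu\otimes(v^+-v^-)\right]\HH^{d-1}\llcorner\JJ_v.
\]
Moreover, $\abs{Ev}$-a.e.\ point is either a Lebesgue point or a jump point.
\end{theorem}

We write $u\in L^1_tBD_x$ if $u\in L^1_{x,t}$, $u_t\in BD(\Omega)$ for a.e.\ $t$, and $\int_0^T\abs{Eu_t}(\Omega)\dd t<\infty$. In this case we set
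\[
\mu:=\abs{Eu_t}\otimes\dd t,\qquad\JJ:=\{(x,t):x\in\JJ_{u_t}\}.
\]
Then $\mu$ is a finite Borel measure on $Q$, see \cite[Section 2.1]{IV24}. The set $\JJ$ is Borel, and so is every continuous function of $(u^+,u^-,\nu)$ which is invariant under $(u^+,u^-,\nu)\mapsto(u^-,u^+,-\nu)$.\footnote{The map $(x,t,r)\mapsto u(x+r\,\cdot,t)\in L^1(B_1)$ is Borel in $(x,t)$ and continuous in $r$. Hence its limit as $r\to0$ is a Borel function on a Borel set. The jump profiles form a $\sigma$-compact subset of $L^1(B_1)$, and they determine $(u^+,u^-,\nu)$ up to the stated symmetry.} If $\div u=0$, taking the trace in Theorem \ref{t:ACD} gives
\begin{equation}\label{eq:normal}
u^+\cdot\nu=u^-\cdot\nu\qquad\mu\text{-a.e. on }\JJ.
\end{equation}

The next lemma controls one component of $u$ near the jump set at neighbouring times, although no regularity in time is assumed.

\begin{lemma}\label{l:shift}
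Let $u\in L^\infty_{x,t}\cap L^1_tBD_x$, $\xi\in\mathbb S^{d-1}$ and $c\in\R$. Set $g:=u\cdot\xi-c$, $g^\pm:=u^\pm\cdot\xi-c$ and $\JJ_\xi:=\JJ\cap\{\nu\cdot\xi\neq0\}$. If $0\leq\phi\in C_c(Q)$, $\e_k\to0$ and $h_k\to0$ in $\R^{d+1}$, then
\[
\limsup_{k\to\infty}\int_{\JJ_\xi}\phi(z)\,(\eta_{\e_k}*\abs g)(z+h_k)\dd\mu(z)\leq\int_{\JJ_\xi}\phi\max\{\abs{g^+},\abs{g^-}\}\dd\mu.
\]
\end{lemma}

\begin{proof}
Take $\xi=e_1$ and extend $g$ by zero. Write $z=(x_1,z')$, where $z'=(x',t)\in\R^d$, and let $\mu':=\phi\mu\llcorner\JJ_\xi$. The projection of $\mu'$ onto the variable $z'$ is absolutely continuous. Indeed, let $Z\subset\R^d$ be a negligible Borel set. For a.e.\ $t$ its slice $Z_t$ is negligible, so the area formula gives $\int_{\JJ_{u_t}\cap\{x'\in Z_t\}}\abs{\nu_1}\dd\HH^{d-1}=0$. By Theorem \ref{t:ACD}, $\mu'(\R\times Z)=0$.

For $\delta>0$ and $i\in\mathbb Z$, consider the bounded Borel functions
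\[
G_i(z'):=\esssup_{(i-1)\delta<x_1<(i+2)\delta}\abs{g(x_1,z')},\qquad G^\delta(z):=\esssup_{\abs s<2\delta}\abs{g(x_1+s,z')}.
\]
If $i\delta\leq x_1<(i+1)\delta$ and $\e_k+\abs{h_k}<\delta$, then $G_i(z')\leq G^\delta(z)$ and
\[
(\eta_{\e_k}*\abs g)(z+h_k)\leq\int\eta(y)\,G_i\big(z'+h_k'-\e_k(y',0)\big)\dd y.
\]
The right-hand side is bounded and converges to $G_i$ in $L^1_\loc(\R^d)$, hence in $L^1(\mu')$. Summing over the finitely many relevant $i$, we bound the upper limit in the statement by $\int G^\delta\dd\mu'$. It remains to prove that $\lim_{\delta\to0}G^\delta\leq\max\{\abs{g^+},\abs{g^-}\}$ holds $\mu'$-a.e.

Fix $t$ with $u_t\in BD(\Omega)$, and omit it from the notation. Since $\partial_1g=(Eu)_{11}$ is a measure, $g(\cdot,x')$ has locally bounded variation in $\Omega$ for a.e.\ $x'$ \cite[Section 3.11]{AFP00}. Thus it has essential one-sided limits everywhere on such lines. Up to an $\HH^{d-1}$-negligible set, the time slice of $\JJ_\xi$ is covered by countably many Lipschitz graphs $\{x_1=\psi(x')\}\subset\Omega$. On one of them, let $l(x')$ be the essential limit of $g(\psi(x')+s,x')$ as $s\downarrow0$. By the theorems of Egorov and Lusin, a.e.\ $x_0'$ is a density point of a set $F\ni x_0'$ on which this limit is uniform and $l$ is continuous. Put $x_0:=(\psi(x_0'),x_0')$. For small $r$, the sets
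\[
\{(\psi(x')+s,x'):x'\in F\cap B_r(x_0'),\ 0<s<r\}\subset B_{Cr}(x_0)
\]
have measure comparable to $r^d$, and the essential supremum of $\abs{g-l(x_0')}$ on them tends to zero. If $x_0$ is a jump point of $u$, the average of $\dist(g,\{g^+(x_0),g^-(x_0)\})$ on $B_{Cr}(x_0)$ also tends to zero. Hence $l(x_0')\in\{g^+(x_0),g^-(x_0)\}$. The same argument applies to the limit as $s\uparrow0$, and the proof is complete.
\end{proof}

\subsection{Traces and blow-ups on hypersurfaces}\label{ss:traces}
Let $\Sigma\subset Q$ be a Lipschitz hypersurface with unit normal $n=(n_x,n_t)$, and let $r_j:=2^{-j}$. We say that a bounded field $u$ has \emph{bilateral traces} on $\Sigma$ if, for $\HH^d$-a.e.\ $z_0\in\Sigma$, the fields $u(z_0+r_j\,\cdot)$ converge in $L^1_\loc(\R^{d+1})$ to a field which takes constant values $u^\pm$ on $\{\pm z\cdot n(z_0)>0\}$. The notion of bilateral traces used in \cite{IV24} implies this one.

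We use two standard facts. First, if the space-time divergence of a bounded field is a measure, then it vanishes on $\HH^d$-negligible sets \cite[Section 3]{ACM05}. Second, let $\alpha$ be a signed Radon measure with $\alpha\llcorner\Sigma=\vartheta\,\HH^d\llcorner\Sigma$. Then, by \cite[Sections 2.8 and 2.11]{AFP00},
\begin{equation}\label{eq:tangent}
r^{-d}\alpha(z_0+r\,\cdot)\overset{*}{\rightharpoonup}\vartheta(z_0)\,\HH^d\llcorner n(z_0)^\perp\quad\text{as }r\to0,\qquad\text{for $\HH^d$-a.e. }z_0\in\Sigma.
\end{equation}

\section{Proofs of the results}\label{s:proofs}

\subsection{The Onsager criterion}

\begin{proof}[Proof of Theorem \ref{t:onsager}]
Regarding periodic functions as functions on $\R^d$, we may assume $\Omega\subset\R^d$; the changes needed to work on the whole torus are listed in the proof of Corollary \ref{c:global}. Implicit constants in this proof depend only on $d$. Fix $N>0$ with $N^3>\Delta_3(u;O)$. It suffices to show that
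\begin{equation}\label{eq:goal}
\abs{\langle D[u],\phi\rangle}\lesssim\norm\rho_{L^\infty(O)}N^3\qquad\text{for all }\phi\in C^\infty_c(O;[0,1]).
\end{equation}
Indeed, any $\psi\in C_c^\infty(O;[-1,1])$ is the difference of the two functions $(\chi\pm\psi)/2$, where $\chi\in C_c^\infty(O;[0,1])$ equals $1$ on $\supp\psi$. The last assertion of the theorem follows from \eqref{eq:main}, since $u\in L^3_tB^{1/3}_{3,c_0}$ implies $\Delta_3(u;O)=0$ by dominated convergence.

\step{1}{Selecting the slow eddies}
Let $K_j$ be the open $jr$-neighbourhood of $\supp\phi$ in $\R^{d+1}$. Fix $r\in(0,1)$ so small that $K_{20}\subset O$ and $\norm{\delta_hu}_{L^3(K_4)}\leq N\abs h^{1/3}$ for $\abs h\leq14r$. From now on we replace $u$ by $u\one_O$. The construction is carried out at each fixed time, which we usually omit. Set
\[
\bar u:=u^{(r)},\qquad q_\ell(x):=\osc(x,3\ell),\qquad\omega_\ell(x):=\fint_{B_{7\ell}(x)}\abs{u(y)-u(x)}\dd y.
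\]
By \eqref{eq:osc} and Minkowski's inequality,
\begin{equation}\label{eq:omega}
q_\ell(x)\lesssim\osc(x,7\ell)\leq2\omega_\ell(x),\qquad\norm{\omega_\ell}_{L^3(K_4)}\lesssim N\ell^{1/3}\quad\text{for }\ell\leq2r.
\end{equation}
Since $O$ is bounded, the function $\Theta(t):=\norm{\nabla\bar u_t}_{L^\infty}+r^{-1}\norm{\bar u_t}_{L^\infty}+\norm{u_t}_{L^2}$ belongs to $L^3(\R)$.

Let $\e\in(0,r)$ be small and let $\lambda\in[\e^{-1/4},\e^{-1/2}]$, to be chosen in Step 4. At times with $\Theta(t)>\lambda$ we set $v=W=0$. In the rest of Steps 1--3 we consider a time with $\Theta(t)\leq\lambda$. Define
\begin{gather*}
G:=\left\{(y,\ell)\in\R^d\times(\e,r):\int_\ell^{2r}\osc(y,5m)\frac{\dd m}{m^2}\leq\lambda\right\},\\
I(x):=\left\{\ell\in(\e,r):\int_\ell^{2r}q_m(x)\frac{\dd m}{m^2}\leq(5/3)^{2d}\lambda\right\}.
\end{gather*}
We have
\begin{equation}\label{eq:I}
\int_{I(x)}q_\ell(x)\frac{\dd\ell}{\ell^2}\lesssim\lambda,\qquad q_\ell(x)\lesssim\lambda\ell\quad\text{for }\ell\in I(x).
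\end{equation}
The first bound follows by letting $\ell\downarrow\inf I(x)$ in the definition of $I(x)$. The second holds because $q_\ell\lesssim q_m$ for $\ell\leq m\leq2\ell$.

If $(y,\ell)\in G$ and $\abs{x-y}<2\ell$, then $B_{3m}(x)\subset B_{5m}(y)$ for $m\geq\ell$, so $\ell\in I(x)$ by \eqref{eq:osc}. Moreover $\abs{A_\ell(y)}\lesssim q_\ell(x)$ by Lemma \ref{l:eddies}. Therefore, for $k=1,2$ and any map $X$ with $\abs{X(x)-X(y)}\geq\frac12\abs{x-y}$,
\begin{equation}\label{eq:kernel}
\one_G(y,\ell)\abs{A_\ell(y)}\abs{\nabla^k\eta_\ell\big(X(x)-X(y)\big)}\lesssim\one_{I(x)}(\ell)\,\one_{B_{2\ell}(x)}(y)\,\frac{q_\ell(x)}{\ell^{d+k}}.
\end{equation}

We keep only the eddies in $G$, and set
\[
v(x):=\bar u(x)+\iint_GA_\ell(y)\nabla\eta_\ell(x-y)\dd y\dd\ell.
\]
By \eqref{eq:I} and \eqref{eq:kernel} with $X=\mathrm{id}$, we have $\abs v\lesssim r\lambda$ and $\abs{\nabla v}\lesssim\lambda$ on $\R^d$. Next, suppose that $\ell\in(\e,r)$, $(y,\ell)\notin G$ and $\abs{x-y}<\ell$. Since $B_{5m}(y)\subset B_{7m}(x)$ for $m\geq\ell$, we find
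\[
\lambda<H_\ell(x):=2(7/5)^{2d}\int_\ell^{2r}\omega_m(x)\frac{\dd m}{m^2}.
\]
Comparing $v$ with \eqref{eq:repr}, we conclude that
\begin{equation}\label{eq:F1}
\abs{u^{(\e)}-v}\lesssim F_1:=\int_\e^r\one_{\{H_\ell>\lambda\}}\,\omega_\ell\frac{\dd\ell}\ell\qquad\text{in }K_4.
\end{equation}

\step{2}{Moving the eddies}
Let $\tau:=\kappa/\lambda$, where $\kappa=\kappa(d)>0$ is so small that $\tau\abs{\nabla v}\leq\frac12$ and $\tau\abs v\leq r$. We take $\e$ small enough that $\tau<r$. For $\abs s\leq\tau$, the map $X_s(x):=x+sv(x)$ is a diffeomorphism of $\R^d$, and
\begin{equation}\label{eq:X}
\tfrac12\abs{x-y}\leq\abs{X_s(x)-X_s(y)}\leq\tfrac32\abs{x-y},\qquad\abs{X_s(x)-x}\leq r.
\end{equation}
Define
\[
W(x,s):=\bar u(x)+\iint_GA_\ell(y)\nabla\eta_\ell\big(x-X_s(y)\big)\dd y\dd\ell.
\]
This field is smooth in $(x,s)$ and Borel in $(x,t,s)$, and $W(\cdot,0)=v$. By Lemma \ref{l:eddies}, it is divergence-free in $K_4$. Evaluating at the point $X_s(x)$, and using \eqref{eq:I} and \eqref{eq:kernel} with $X=X_s$, we get
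\[
\abs W\lesssim r\lambda,\qquad\abs{\nabla W}\lesssim\lambda,\qquad\abs{\partial_sW}\lesssim r\lambda^2.
\]
The constants do not depend on $\kappa$. Decreasing $\kappa$, we may therefore assume that $\tau\abs{\nabla W}\leq1$.

\step{3}{The acceleration}
Let $V(x,s):=W(X_s(x),s)$. Then $V(x,0)=v(x)$ and
\[
\partial_sV(x,s)=\nabla\bar u(X_s(x))\,v(x)+\iint_GA_\ell(y)\,\nabla^2\eta_\ell\big(X_s(x)-X_s(y)\big)\big(v(x)-v(y)\big)\dd y\dd\ell.
\]
Let $\mathcal M$ be the spatial Hardy--Littlewood maximal function of $\abs{u-v}\one_{K_4}$. For a.e.\ $(x,t)\in K_2$ and all $\ell<r$,
\[
\abs{v(x)}\leq\abs{u(x)}+\mathcal M(x),\qquad\fint_{B_{2\ell}(x)}\abs{v(x)-v(y)}\dd y\lesssim\omega_\ell(x)+\mathcal M(x).
\]
Hence \eqref{eq:kernel}, \eqref{eq:I} and $\Theta\leq\lambda$ give, a.e.\ in $K_2$,
\begin{equation}\label{eq:P}
\sup_{\abs s\leq\tau}\abs{\partial_sV}\lesssim P:=\Theta\abs u+\lambda\mathcal M+F_2,\qquad F_2(x):=\int_{I(x)}q_\ell(x)\,\omega_\ell(x)\frac{\dd\ell}{\ell^2}.
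\end{equation}
The acceleration $R:=\partial_sW+(W\cdot\nabla)W$ satisfies
\[
R(X_s(x),s)=\partial_sV(x,s)+\nabla W(X_s(x),s)\big(V(x,s)-V(x,0)\big).
\]
Since $\tau\abs{\nabla W}\leq1$, it follows that
\begin{equation}\label{eq:R}
\abs{R(X_s(x),s)}\lesssim P(x)\qquad\text{for a.e. }(x,t)\in K_2\text{ and all }\abs s\leq\tau.
\end{equation}

\step{4}{The choice of $\lambda$}
We apply Proposition \ref{p:comparison} with $U=K_1$. Note that $R=0$ when $\Theta>\lambda$, and that
\[
\big(\dot w^\sigma+(u\cdot\nabla)w^\sigma\big)(x,t)=R(x,t-\sigma,\sigma)+\big(((u-w^\sigma)\cdot\nabla)w^\sigma\big)(x,t).
\]
By \eqref{eq:X}, \eqref{eq:R} and a change of variables, the second condition in \eqref{eq:hyp} holds with
\[
\beta^2\lesssim\norm\rho_{L^\infty(O)}\int_{K_2\cap\{\Theta\leq\lambda\}}P^2.
\]
Set $\gamma:=\sup_{\abs\sigma\leq\tau}\abs{\Lambda_\phi(w^\sigma)-\Lambda_\phi(u)}$. By \eqref{eq:comparison}, \eqref{eq:P} and the maximal inequality in $L^2$,
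\[
\abs{\langle D[u],\phi\rangle}\lesssim\gamma+\norm\rho_{L^\infty(O)}\left(\lambda\int_{K_4}\abs{u-v}^2+\frac1\lambda\int_{K_4}F_2^2+\frac1\lambda\int_{\{\Theta\leq\lambda\}}\Theta^4\dd t\right).
\]
We now use \eqref{eq:F1} when $\Theta\leq\lambda$, and $v=0$ otherwise. This gives
\begin{equation}\label{eq:almost}
\abs{\langle D[u],\phi\rangle}\lesssim\gamma+\norm\rho_{L^\infty(O)}\left(\mathcal E(\lambda)+\lambda\int_{K_4}\abs{u-u^{(\e)}}^2+\int_\R\Theta^3\min\Big\{1,\frac\Theta\lambda\Big\}\dd t\right),
\end{equation}
where $\mathcal E(\lambda):=\int_{K_4}(\lambda F_1^2+\lambda^{-1}F_2^2)$. The second term in the bracket is $\lesssim\abs O^{1/3}N^2\lambda\e^{2/3}\leq\abs O^{1/3}N^2\e^{1/6}$. The third tends to zero as $\e\to0$, by dominated convergence.

We estimate $\mathcal E$ on average. The functions $F_1,F_2$ make sense for every $\lambda>0$ and every time, while $q_\ell,\omega_\ell,H_\ell$ do not depend on $\lambda$. Expanding the squares and ordering the two scales, we have
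\[
F_1^2\leq2\int_\e^r\one_{\{H_\ell>\lambda\}}\,\omega_\ell\left(\int_0^\ell\omega_m\frac{\dd m}m\right)\frac{\dd\ell}\ell,\qquad
F_2^2\lesssim\int_\e^r\one_{\{q_\ell\leq C\lambda\ell\}}\,q_\ell\,\omega_\ell\left(\int_\ell^r\omega_m^2\frac{\dd m}{m^2}\right)\frac{\dd\ell}{\ell^2},
\]
where the second bound uses \eqref{eq:omega} and \eqref{eq:I}. Moreover,
\[
\int_0^\infty\one_{\{H_\ell>\lambda\}}\dd\lambda=H_\ell,\qquad\int_0^\infty\one_{\{q_\ell\leq C\lambda\ell\}}\,q_\ell\frac{\dd\lambda}{\lambda^2}\leq C\ell.
\]
Therefore
\[
\int_0^\infty\mathcal E(\lambda)\frac{\dd\lambda}\lambda\lesssim\int_\e^r\left[\int_{K_4}\omega_\ell\left(H_\ell\int_0^\ell\omega_m\frac{\dd m}m+\int_\ell^r\omega_m^2\frac{\dd m}{m^2}\right)\dd x\dd t\right]\frac{\dd\ell}\ell.
\]
By \eqref{eq:omega} and Minkowski's inequality, with all norms taken on $K_4$,
\begin{equation}\label{eq:norms}
\norm{H_\ell}_{L^3}\lesssim N\ell^{-2/3},\qquad\norm{\int_0^\ell\omega_m\frac{\dd m}m}_{L^3}\lesssim N\ell^{1/3},\qquad\norm{\int_\ell^r\omega_m^2\frac{\dd m}{m^2}}_{L^{3/2}}\lesssim N^2\ell^{-1/3}.
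\end{equation}
By H\"older's inequality, the square bracket is $\lesssim N^3$ for each $\ell$. Thus $\int_0^\infty\mathcal E(\lambda)\dd\lambda/\lambda\lesssim N^3\log(1/\e)$. The interval $[\e^{-1/4},\e^{-1/2}]$ has measure $\frac14\log(1/\e)$ with respect to $\mathrm d\lambda/\lambda$. So it contains some $\lambda=\lambda(\e)$ with
\[
\mathcal E(\lambda)\lesssim N^3.
\]
With this choice, \eqref{eq:goal} follows from \eqref{eq:almost} once we show that $\gamma\to0$ as $\e\to0$.

\step{5}{Convergence of the comparison fields}
Take $\e_k\to0$ and $\abs{\sigma_k}\leq\tau_k$, and mark the corresponding objects with the index $k$. By \eqref{eq:cont} and the continuity of time translations in $L^3$, it suffices to show that $W_k(\cdot,\cdot,\sigma_k)\to u$ in $L^3(K_1)$ and that, in case (b), these fields are uniformly bounded on $K_1$.

Fix $\ell_0\in(0,r)$ and split $W_k(\cdot,\cdot,\sigma_k)=W_k'+W_k''$, where $W_k''$ collects the eddies with $\ell<\ell_0$. By \eqref{eq:kernel}, $\abs{W_k''(X_{\sigma_k}(x))}\lesssim\int_0^{\ell_0}\omega_\ell(x)\dd\ell/\ell$. Hence \eqref{eq:X} and \eqref{eq:norms} give $\norm{W_k''}_{L^3(K_1)}\lesssim N\ell_0^{1/3}$.

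We turn to $W_k'$. For a.e.\ $t$ we have $\Theta(t)\leq\lambda_k$ for large $k$, and $\one_{G_k}\to1$ pointwise on $\R^d\times(\ell_0,r)$. If $(x,t)\in K_1$, only points $y\in B_{2r}(x)$ contribute to $W_k'(x,t)$. By \eqref{eq:kernel},
\[
\abs{v_k(y)}\lesssim\abs{\bar u(y)}+\int_0^r\omega_\ell(y)\frac{\dd\ell}\ell.
\]
The right-hand side is independent of $k$ and finite a.e.\ in $K_4$, so $\sigma_kv_k\to0$ a.e.\ in $K_4$. By dominated convergence and \eqref{eq:repr}, $W_k'\to u^{(\ell_0)}$ a.e.\ in $K_1$. Since $\abs{W_k'(x,t)}\leq C(\ell_0)\norm{u_t}_{L^1}$, the convergence also holds in $L^3(K_1)$. Consequently
\[
\limsup_{k\to\infty}\norm{W_k(\cdot,\cdot,\sigma_k)-u}_{L^3(K_1)}\lesssim N\ell_0^{1/3},
\]
and we let $\ell_0\to0$.

Finally, suppose that $\abs u\leq M$ with $M\geq1$, and consider a time with $\Theta\leq\lambda$. For small $\e$, the scale $\ell_1:=2M/\lambda$ lies in $(\e,r)$. Since $\osc\leq2M$, we have $\R^d\times(\ell_1,r)\subset G$. By \eqref{eq:repr}, \eqref{eq:I} and \eqref{eq:kernel}, $\abs{v-u^{(\ell_1)}}\lesssim\ell_1\lambda=2M$ in $K_4$. So $\abs v\lesssim M$ in $K_4$. Using \eqref{eq:I} and \eqref{eq:kernel} once more, we get $\abs{\partial_sW}\lesssim M\lambda$ in $K_1$. Hence $\abs W\lesssim M$ in $K_1$ for $\abs s\leq\tau$, as required.
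\end{proof}

\begin{proof}[Proof of Corollary \ref{c:global}]
The preceding proof can be carried out on $\T^d$. Convolutions, averages on balls and the integrals over $G$ are computed for the periodic extension of $u$, and the norms are taken on the torus. The fields $v$ and $W$ are periodic, and $X_s$ induces a diffeomorphism of $\T^d$. Now take $O=\T^d\times(t_1,t_2)$ and $\phi=\phi(t)$. The momentum equation was used only in \eqref{eq:test}, with the test field $\phi w$, which is now divergence-free. The pressure term in $\Lambda_\phi$ is absent. Since $N>0$ is arbitrary, \eqref{eq:goal} gives $\Lambda_\phi(u)=0$, which is the claim.
\end{proof}

\subsection{Velocity fields with bounded deformation}
Near a vortex sheet it is enough to translate the mollified velocity with the normal speed of the sheet. The comparison then lasts for an arbitrarily large multiple of the turnover time.

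\begin{proof}[Proof of Theorem \ref{t:BD}]
The statement is local, so we may assume that $\Omega\subset\R^d$ and that the hypotheses hold globally in $Q$, with $\abs u\leq M$. We use the notation of Section \ref{ss:BD}. Implicit constants depend only on $d$, $M$ and $\norm\rho_{L^\infty}$. For $\xi\in\mathbb S^{d-1}$ and $\abs c\leq M$, define the bounded Borel function
\[
\theta_{\xi,c}:=\one_\JJ\left(\abs{\nu-(\nu\cdot\xi)\xi}+\abs{u^+\cdot\xi-c}+\abs{u^-\cdot\xi-c}\right).
\]
We claim that, for every $L\geq1$ and $0\leq\phi\in C^\infty_c(Q)$,
\begin{equation}\label{eq:claim}
\abs{\langle D[u],\phi\rangle}\lesssim\int_Q\phi\left(\frac1L+L\,\theta_{\xi,c}\right)\dd\mu.
\end{equation}
To prove it, we apply Proposition \ref{p:comparison} with
\[
v:=\eta_\e*u,\qquad\tau:=L\e,\qquad W(x,t,s):=v(x-sc\xi,t),\qquad\beta:=\sup_{\abs\sigma\leq\tau}\norm{((u-c\xi)\cdot\nabla)w^\sigma}_\phi.
\]
The second condition in \eqref{eq:hyp} holds because $\dot w^\sigma=-c(\xi\cdot\nabla)w^\sigma$. By \eqref{eq:cont}, the first holds with $\gamma\to0$ as $\e\to0$. Thus \eqref{eq:claim} follows from the two estimates
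\begin{equation}\label{eq:two}
\limsup_{\e\to0}\frac1\e\int_Q\phi\abs{u-v}^2\lesssim\int_Q\phi\dd\mu,\qquad\limsup_{\e\to0}\e\beta^2\lesssim\int_Q\phi\,\theta_{\xi,c}\dd\mu.
\end{equation}
We choose coordinates so that $\xi=e_1$.

\step{1}{The initial distance}
The field $\eta(y)y$ is the gradient of a function in $C^\infty_c(B_1)$, so $\int\eta(y)\,y\cdot u(x-\ell y)\dd y=0$. For fixed $y$ we also have $(y\cdot\nabla)u=2(Eu)y-\nabla(y\cdot u)$. Hence, for a smooth divergence-free $u$,
\[
\partial_\ell(\eta_\ell*u)(x)=-\int\eta(y)\,(y\cdot\nabla)u(x-\ell y)\dd y=-2\int\eta(y)\,Eu(x-\ell y)\,y\dd y.
\]
By approximation, $\abs{\partial_\ell(\eta_\ell*u_t)}\leq2\,\eta_\ell*\abs{Eu_t}$ for a.e.\ $t$. Therefore
\[
\int_Q\phi\abs{u-v}^2\leq4M\int_0^\e\int_Q\eta_\ell*\phi\dd\mu\dd\ell,
\]
which gives the first estimate in \eqref{eq:two}.

\step{2}{Derivatives orthogonal to $\xi$}
We have $\abs{\e\nabla v}\lesssim1$ and $\abs{Ev_t}\leq\eta_\e*\abs{Eu_t}$. If $u_t(x+\e\,\cdot)\to u_*$ in $L^1_\loc$, then $\e\nabla v_t(x+\e\,\cdot)\to\nabla(\eta*u_*)$ uniformly on $B_1$. At a jump point, $\eta*u_*$ depends only on $y\cdot\nu$. Hence
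\begin{equation}\label{eq:blow}
\limsup_{\e\to0}\sup_{B_\e(x)}\abs{\e\,\partial_jv_t}\lesssim\begin{cases}0&\text{at Lebesgue points of }u_t,\\\abs{\nu_j}&\text{at jump points of }u_t.\end{cases}
\end{equation}
In particular, $\e\nabla v\to0$ in $L^2_\loc(Q)$. By Theorem \ref{t:ACD}, \eqref{eq:blow} applies at $\mu$-a.e.\ point.

Since $\partial_jv=2(Ev)e_j-\nabla v_j$ and $\div\partial_jv=0$, an integration by parts yields
\[
\e\int_Q\phi\abs{\partial_jv}^2=2\e\int_Q\phi\,\partial_jv\cdot(Ev)e_j+\e\int_Qv_j\,\nabla\phi\cdot\partial_jv\leq2\int_Q\eta_\e*\big(\phi\abs{\e\,\partial_jv}\big)\dd\mu+o(1).
\]
By \eqref{eq:blow} and Fatou's lemma for bounded functions,
\begin{equation}\label{eq:tang}
\limsup_{\e\to0}\e\sum_{j\geq2}\int_Q\phi\abs{\partial_jv}^2\lesssim\sum_{j\geq2}\int_\JJ\phi\abs{\nu_j}\dd\mu\lesssim\int_Q\phi\,\theta_{\xi,c}\dd\mu.
\end{equation}

\step{3}{The derivative along $\xi$}
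Take any sequence $\e\to0$ and any $\sigma=\sigma(\e)$ with $\abs\sigma\leq L\e$. Put $h:=\sigma(c\xi,1)$ and $b(z):=u(z+h)-c\xi$, so that $w^\sigma(z)=v(z-h)$. We have $\abs{\phi(\cdot+h)-\phi}=O(\e)$ and $\e\nabla v\to0$ in $L^2_\loc$. A change of variables therefore gives
\[
\e\norm{((u-c\xi)\cdot\nabla)w^\sigma}_\phi^2\lesssim\e\int_Q\phi\abs{(b\cdot\nabla)v}^2+o(1).
\]
Since $\partial_1v_1=(Ev)_{11}$ and $\partial_1v_j=2(Ev)_{1j}-\partial_jv_1$,
\[
\abs{(b\cdot\nabla)v}^2\lesssim\abs{b_1}\abs{Ev}^2+\sum_{j\geq2}\abs{\partial_jv}^2.
\]
The sum is controlled by \eqref{eq:tang}. For the other term we have
\[
\e\int_Q\phi\abs{b_1}\abs{Ev}^2\leq\int_Q\eta_\e*\big(\phi\abs{b_1}\abs{\e\nabla v}\big)\dd\mu,
\]
and we split the last integral into three parts. The integral over $Q\setminus\JJ$ tends to zero, by \eqref{eq:blow} and dominated convergence. On $\JJ\setminus\JJ_\xi$ we have $\theta_{\xi,c}\geq1$, so the upper limit of this part is $\lesssim\int\phi\,\theta_{\xi,c}\dd\mu$. Finally, $b_1=g(\cdot+h)$ with $g=u\cdot\xi-c$, so the integral over $\JJ_\xi$ is
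\[
\lesssim\int_{\JJ_\xi}\phi(z)\,(\eta_\e*\abs g)(z+h)\dd\mu(z)+o(1).
\]
By Lemma \ref{l:shift}, its upper limit is also $\lesssim\int\phi\,\theta_{\xi,c}\dd\mu$. This proves the second estimate in \eqref{eq:two}, and hence \eqref{eq:claim}.

\step{4}{Optimizing the parameters}
By \eqref{eq:claim}, $D[u]$ is a measure of the form $D[u]=a\mu$, and
\begin{equation}\label{eq:density}
\abs a\lesssim\frac1L+L\,\theta_{\xi,c}\qquad\mu\text{-a.e.}
\end{equation}
The function $a$ does not depend on the parameters. So, outside a single $\mu$-negligible set, \eqref{eq:density} holds for all $L\in\mathbb N$ and all $(\xi,c)$ in a countable dense subset of $\mathbb S^{d-1}\times[-M,M]$. By continuity it then holds for all $(\xi,c)$. Outside $\JJ$ we have $\theta_{\xi,c}=0$. At $\mu$-a.e.\ point of $\JJ$, \eqref{eq:normal} shows that $\theta_{\xi,c}=0$ for $\xi=\nu$ and $c=u^+\cdot\nu$. Hence $\abs a\lesssim1/L$ for every $L$, and $D[u]\equiv0$.
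\end{proof}

\subsection{Dissipation on hypersurfaces}
The final computation is the Rankine--Hugoniot argument of \cite{Shv09,DRIN,IV24}. The additional observation is that all the balance laws are affine in $(\rho,p)$, so weak limits of these two unknowns suffice.

\begin{proof}[Proof of Theorem \ref{t:surface}]
By \eqref{eq:balance}, $D[u]-f\cdot u$ is the space-time divergence of a bounded field. Hence $D[u]\llcorner\Sigma=\vartheta\,\HH^d\llcorner\Sigma$ for some function $\vartheta$. Fix $z_0\in\Sigma$ at which $u$ has traces and \eqref{eq:tangent} holds for both $D[u]$ and $\abs f\mathcal L^{d+1}$, the latter with density zero. It suffices to show that $\vartheta(z_0)=0$. Write $n=n(z_0)$.

The triples $(\rho,u,p)(z_0+r_j\,\cdot)$ solve \eqref{E} with forces $r_jf(z_0+r_j\,\cdot)$, which tend to zero in $L^1_\loc$. Their dissipations are $r_j^{-d}D[u](z_0+r_j\,\cdot)$. The velocities converge strongly to the field $u_*$ which equals $u^\pm$ on $\{\pm z\cdot n>0\}$. Along a subsequence, the densities and the pressures converge weakly-$*$ to some bounded $\rho_*,p_*$. Thus $(\rho_*,u_*,p_*)$ satisfies \eqref{E} and \eqref{eq:balance} in $\R^{d+1}$, with zero force and with dissipation $\vartheta(z_0)\HH^d\llcorner n^\perp$.

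Both $u_*$ and this dissipation are invariant under translations in $n^\perp$. Average $(\rho_*,p_*)$ over the translations in $n^\perp\cap B_R$, and take a weak-$*$ limit point as $R\to\infty$. All the equations are preserved, so we may assume that $\rho_*$ and $p_*$ depend only on $z\cdot n$. Then \eqref{E} says that
\[
u_*\cdot n_x,\qquad m:=\rho_*(n_t+u_*\cdot n_x),\qquad\Pi:=mu_*+p_*n_x
\]
are constant. The energy flux in the direction $n$ is $m\abs{u_*}^2/2+p_*u_*\cdot n_x=\Pi\cdot u_*-m\abs{u_*}^2/2$. By \eqref{eq:balance}, its jump across $n^\perp$ is
\[
-\vartheta(z_0)=\frac12(u^+-u^-)\cdot\big((\Pi-mu^+)+(\Pi-mu^-)\big).
\]
The vectors $\Pi-mu^\pm$ are multiples of $n_x$, and $(u^+-u^-)\cdot n_x=0$. Therefore $\vartheta(z_0)=0$.
\end{proof}

\end{document}
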